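# Exact threshold of hyperchaos and rare large-intensity pulses in the Zeeman laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Zeeman laser model indicate that hyperchaos and rare large-intensity pulses set in together. We prove a link of this kind at the first onset of hyperchaos. No invariant measure is hyperchaotic unless the pumping rate $r$ exceeds the cavity anisotropy $\alpha$. Just above this threshold, every hyperchaotic measure carries pulses whose ratio to the mean intensity diverges at least as fast as $(r/\alpha-1)^{-1}$. The threshold is asymptotically exact. For large cavity loss $\sigma$, with $r/\sigma$ fixed above $1/4$, hyperchaos exists for all $\alpha$ up to $(1-o(1))r$. For fixed $r/\alpha>2$ in the same limit, there are measures with three positive Lyapunov exponents. Hyperchaos also exists for every $\sigma>0$ at suitably large anisotropy and pumping. The necessary conditions apply to attractors, while the sets that we construct are saddles.

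> A laser with two competing polarizations can have more than one unstable direction. Near its own threshold, the weaker polarization is amplified only while the laser is dark. The stronger polarization ends each dark interval with a pulse. Hyperchaos must therefore begin as a train of rare, large pulses. This article proves that statement and constructs such trains.

## I. Introduction

The resonant single-mode laser obeys the Lorenz equations [1], so it has at most one positive Lyapunov exponent. Hyperchaos, with two positive exponents [2], needs additional variables. The Zeeman laser supplies them through a second polarization [3]. Redondo *et al.* [4] found intermittent and quasiperiodic motion in this model at large anisotropy, and its parameter plane continues to be explored numerically [5].

Kingston *et al.* [6] identified rare large-intensity events (LIE) in the model. Kingston, Balcerzak, Dana and Kapitaniak [7] then computed two Lyapunov exponents along three parameter lines at $\sigma=6$. On each line, the second exponent became positive where the LIE began. The same coincidence was reported in other systems [8]. All this evidence is numerical. Hyperchaotic sets have been established with computer assistance in the four-dimensional Rössler system [9], but we know of no proof of hyperchaos in the Zeeman laser and no formula for its onset.

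We obtain both here. Section III gives the threshold and shows that hyperchaos near it forces rare pulses. Sections IV and V construct hyperchaotic sets arbitrarily close to the threshold, and also sets with three positive exponents. Section VI concerns noise.

The construction draws on several earlier ideas. Fowler and McGuinness [10] used matched asymptotics to describe the Lorenz equations at $r\sim\sigma\gg1$ by pulses, slow phases and a map with many cusps. We prove the part of their picture that we need by shooting, in the spirit of Hastings and Troy [11], and by stretching along paths [12,13]. Transverse exponents [14] and invariant cones [15] are standard tools.

## II. Zeeman laser model

The model is

$$
\begin{aligned}
\dot E_x&=\sigma(P_x-E_x), & \dot E_y&=\sigma(P_y-\alpha E_y),\\
\dot P_x&=-P_x+E_xD_x+E_yQ, & \dot P_y&=-P_y+E_yD_y+E_xQ,\\
\dot D_x&=r-D_x-4E_xP_x-2E_yP_y, & \dot D_y&=r-D_y-4E_yP_y-2E_xP_x,\\
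\dot Q&=-Q-E_xP_y-E_yP_x .
\end{aligned}\tag{1}
$$

Here $E$, $P$, $D$ and $Q$ denote the fields, polarizations, inversions and upper-level coherence. The intensity is $I=E_x^2+E_y^2$. We put $\kappa=\alpha\sigma$ and $\rho=r/\alpha$.

Exchanging $x$ and $y$ and dividing $P,D,Q$ by $\alpha$ changes the parameters by

$$(\sigma,\alpha,r)\mapsto(\alpha\sigma,\,1/\alpha,\,r/\alpha).\tag{2}$$

So the assumption $\alpha\ge1$ loses no generality.

An ergodic invariant probability measure $\mu$ is called **hyperchaotic** if it has positive entropy and at least two positive Lyapunov exponents. Brackets $\langle\cdot\rangle$ denote its averages. We use Ruelle's inequality [16], which bounds the entropy by the sum of the positive exponents. We also use the zero exponent in the flow direction, which every ergodic measure other than an equilibrium has.

**The atomic matrix.** Let $S$ be the symmetric $3\times3$ matrix with

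$$S_{33}=\tfrac13(r+D_x+D_y),\quad S_{11}=S_{33}-D_x,\quad S_{22}=S_{33}-D_y,$$
$$S_{13}=P_x,\quad S_{23}=P_y,\quad S_{12}=-Q.$$

Its trace is $r$. The five atomic equations read

$$\dot S=r\,\mathbf e_3\mathbf e_3^T-S+[\Omega,S],\qquad 
\Omega=\begin{pmatrix}0&0&E_x\\0&0&E_y\\-E_x&-E_y&0\end{pmatrix}.\tag{3}$$

Since $\Omega$ generates rotations, variation of constants gives

$$S(t)=r\int_0^te^{-(t-s)}\nu(t,s)\nu(t,s)^T\,ds+O(e^{-t}),\qquad|\nu|=1.\tag{4}$$

Hence there is a compact global attractor $\mathcal A$, which supports every invariant probability measure. On $\mathcal A$ we have $S\ge0$, and so $\operatorname{tr}S^2\le r^2$.

**The weaker polarization.** With $y=E_y$ and $Z=P_y+iQ$, Eq. (1) gives

$$\dot y=-\kappa y+\sigma\operatorname{Re}Z,\qquad \dot Z=-(1+i\omega)Z+by,\tag{5}$$

where $\omega=E_x$ and $b=D_y-iP_x$. Since $S_{22}S_{33}\ge0$ on $\mathcal A$,

$$|b|^2+2|Z|^2\le\operatorname{tr}S^2\le r^2 .\tag{6}$$

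The subspace $E_y=P_y=Q=0$ is invariant. In it, $2D_y-D_x-r$ decays like $e^{-t}$. Let $X$ be the three-dimensional set in this subspace on which $2D_y=r+D_x$. The flow on $X$ is a Lorenz system.

The spectrum of a measure on $X$ consists of three Lorenz exponents, the number $-1$, and the three *transverse* exponents of (5). Unless the measure is an equilibrium, at most one Lorenz exponent is positive, because one is zero and their sum is negative.

**Lemma 1.** *Consider a system of the form (5) over an ergodic measure, with continuous coefficients, $\omega$ real and $|b|\le r$. Its three exponents sum to $-(\kappa+2)$.*

*(i) If the largest is nonnegative, then $\langle|b|\rangle\ge\alpha$.*

*(ii) If $\sigma r\le2(\kappa+1)$, the sum of the two largest is nonpositive.*

*Proof.* The sum of the exponents is the trace. The pair $(|y|,|Z|)$ is dominated by a positive solution of

$$\dot X_1=-\kappa X_1+\sigma X_2,\qquad\dot X_2=-X_2+|b|X_1.\tag{7}$$

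The rate $h=\dot X_1/X_1$ is bounded and satisfies $\dot h=\sigma|b|-(h+\kappa)(h+1)$. In case (i), its time averages have a limit point $\bar h\ge0$. Convexity gives $\sigma\langle|b|\rangle\ge(\bar h+\kappa)(\bar h+1)\ge\kappa$.

In reversed time, $(|y|,|Z|)$ is dominated by the system with matrix $\begin{pmatrix}\kappa&\sigma\\r&1\end{pmatrix}$. In case (ii), its largest eigenvalue is at most $\kappa+2$. So the smallest exponent is at least $-(\kappa+2)$. ∎

## III. Hyperchaos: Threshold and rare pulses

The line $r=\alpha$ is the linear threshold of the weaker polarization in the nonlasing state. It also controls hyperchaos throughout the phase space.

**Theorem 1.** *Let $\alpha\ge1$ and let $\mu$ be hyperchaotic.*

*(a) We have $r>\alpha$ and*

$$\langle I\rangle\le\frac{r^2-\alpha^2}{2r}<r-\alpha .\tag{8}$$

*(b) Suppose also that $\sigma\ge1/2$ and $r\le2\alpha$, and put $\zeta=\sqrt{(\rho^2-1)/2}$. The maximum $A$ of $I$ on the support of $\mu$ satisfies*

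$$A\ge\tfrac14\left(r-1-r\zeta-2\alpha\zeta^2\right).\tag{9}$$

As $r\downarrow\alpha$, the mean intensity tends to zero. The lower bound on the pulse height tends to $(\alpha-1)/4$, which is positive for $\alpha>1$. Almost every orbit returns arbitrarily close to the height $A$, but spends a fraction at most $2\langle I\rangle/A$ of its time above $A/2$.

The inequality $I^2\le AI$ shows that $A$ lies at least $\sqrt{A/\langle I\rangle-1}$ standard deviations of $I$ above the mean. For example, if $\sigma\ge1/2$, $\alpha\ge4$ and $r\le1.004\,\alpha$, then (8) and (9) give $A/\langle I\rangle>42$. Every hyperchaotic state in that range has pulses more than six standard deviations above its mean intensity.

*Proof of (a).* We first show that the largest exponent of (5) is nonnegative. If $\mu$ lives on $X$, a transverse exponent must be positive. Otherwise $(E_y,Z)$ is itself a nonzero solution of (5), and by recurrence it does not decay. Lemma 1(i) and (6) therefore give $\alpha^2\le\langle\operatorname{tr}S^2\rangle$.

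Averaging the equations for $\operatorname{tr}S^2$, $S_{33}$, $E_x^2$ and $E_y^2$ gives

$$\langle\operatorname{tr}S^2\rangle=r\langle S_{33}\rangle
=r\left(r-2\langle E_xP_x+E_yP_y\rangle\right)
=r\left(r-2\langle E_x^2+\alpha E_y^2\rangle\right).$$

This proves the first inequality in (8). Since $\mu$ is not the nonlasing equilibrium, $\langle I\rangle>0$. Hence $r>\alpha$, and the second inequality follows.

*Proof of (b).* Let $z$ be the maximum of $|Z|$ on $\mathcal A$. The equation for $E_y$ gives $|E_y|\le z/\alpha$ on $\mathcal A$. If $z>0$, the derivative of $|Z|^2$ vanishes at a maximizing point, so $z^2\le|b|z^2/\alpha$ there. Then (6) gives $z\le\alpha\zeta$. Using $\dot S_{22}=-S_{22}+2E_yP_y$, we obtain on $\mathcal A$

$$|E_y|\le\zeta,\qquad S_{22}\le2\alpha\zeta^2 .$$

The function $U=S_{11}-E_x^2/\sigma$ obeys $\dot U=-U+(2-1/\sigma)E_x^2$. Hence $S_{11}\le2A$ on the support of $\mu$, and there

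$$D_x=r-2S_{11}-S_{22}\ge r-4A-2\alpha\zeta^2.\tag{10}$$

Write $\|f\|^2=\langle f^2\rangle$. From $\langle E_xP_x\rangle=\|E_x\|^2$ we get $\|P_x\|\ge\|E_x\|$. Averaging the equation for $E_xP_x$ then gives

$$\langle(D_x-1)E_x^2\rangle\le-\langle E_xE_yQ\rangle\le\zeta\|E_x\|\,\|Q\|.\tag{11}$$

Averaging the equation for $P_x^2+Q^2$ gives $\langle P_x^2+Q^2\rangle=\langle E_x(D_xP_x-P_yQ)\rangle$. As in (6), $D_x^2+P_y^2\le r^2$, so $\|Q\|\le r\|E_x\|$. If $\|E_x\|>0$, then (10) and (11) yield (9).

It remains to exclude $E_x\equiv0$. In that case $P_x=Q=0$ and $2D_x=r+D_y$ on the support. The variable $W=D_y-2iP_y$ obeys $\dot W=r-W-2iE_yW$, and $|W|\le r$ because $S\ge0$. The variational equation for $(\delta E_y,\,i\,\delta W/2)$ has the form (5) with $\omega=2E_y$ and $b=W$.

Since $r\le2\alpha$, Lemma 1(ii) applies to this three-dimensional flow. One of its exponents is zero, so none is positive. Its entropy is then zero, a contradiction. ∎

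## IV. Hyperchaos: Pulse horseshoe

We now show that hyperchaos occurs all the way down to the threshold. Following Ref. [7], we call a pulse an LIE if it exceeds $h_s=\langle I_{max}\rangle+6\sigma_I$. Here $\langle I_{max}\rangle$ and $\sigma_I$ are the mean and standard deviation of the local maxima of $I$.

**Theorem 2.** *Fix $1/4<g_0<g_1$ and $\rho_0>1$. There is $c>0$ such that the following holds for all large $\sigma$ and all $r\in[g_0\sigma,g_1\sigma]$. There exist a compact invariant set $K\subset X$ and an ergodic measure $\mu$ on $K$, both independent of $\alpha$, with these properties.*

*(a) The entropy of $\mu$ is at least $c\log\sigma$, and $\mu$ is hyperchaotic for every $\alpha\in(0,r/\rho_0]$.*

*(b) Every orbit in $K$ emits pulses of height at least $c\sigma^2$, separated by bounded time gaps. They form a fraction $O(1/\sigma)$ of the local maxima of $I$, and $h_s=o(\sigma^2)$. In particular, they are LIE.*

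*Moreover, fix $2<\rho_0<\rho_1$. For all large $\sigma$ and the same range of $r$, there is a pair $(K,\mu)$ satisfying the entropy bound and (b), for which:*

*(c) $\mu$ has exactly three positive exponents whenever $\rho_0\le r/\alpha\le\rho_1$.*

The theorem has three immediate consequences.

- Let $\alpha_c$ be the supremum of the $\alpha\ge1$ for which hyperchaos exists at given $(\sigma,r)$. Theorems 1 and 2 give $\alpha_c\le r$, and $\alpha_c/r\to1$ as $\sigma\to\infty$ with $r/\sigma\in[g_0,g_1]$.
- By (2), hyperchaos exists for **every fixed $\sigma>0$**, including $\sigma=6$, whenever $\alpha$ is large and $g_0\le r/(\sigma\alpha^2)\le g_1$.
- By Lemma 1(ii), the constant 2 in (c) cannot be lowered for measures on $X$.

This section constructs $K$ and proves (b). Section V treats the transverse exponents.

### A. Scaling

Put $\varepsilon=1/\sigma$, $g=r/\sigma$, $\tau=\sigma t$ and $(E_x,P_x,D_x)=\sigma(x,p,n)$. On $X$, with a prime for $d/d\tau$,

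$$x'=p-x,\qquad p'=nx-\varepsilon p,\qquad n'=\varepsilon(g-n)-4xp.\tag{12}$$

Let $R=(n^2+4p^2)^{1/2}$. The region $R\le g$, $|x|\le g/2$ is forward invariant, and we work inside it.

We choose a small width $w$ first, then a small amplitude $\delta$, and finally a large $\sigma$. In this section $C$, $c$ and the constants in $O(\cdot)$ depend only on $g_0,g_1$, unless stated otherwise. The symbol $o(1)$ refers to $\sigma\to\infty$ with $w,\delta$ fixed.

A constant $a\in(0,1/8]$ will be fixed in Sec. IV C. Put $\gamma=a/8$. While $n\ge a/2$, we have the following facts.

- If $xp\le0$, then $x^2+p^2$ does not increase.
- If $xp>0$, the ratio $v=p/x$ obeys $v'=n+(1-\varepsilon)v-v^2$. We have $v'\ge a/4$ on $(0,1+\gamma]$ and $v'\le-cv^2$ on $[1+g,\infty)$. So $v$ enters the **growth cone** $1+\gamma\le v\le1+g$ within a bounded time and stays there.
- In the growth cone, $\gamma|x|\le|x|'\le g|x|$.

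For $w\le w_0$, define the rectangle

$$\mathcal R_w=\{x=\delta,\ \ 1+\gamma\le p/x\le1+g,\ \ g-2w\le n\le g-w\}.$$

The constant $w_0\le(g_0-\frac14)/4$ will be decreased twice below. We use two rectangles $\mathcal R_w$ and $\mathcal R_{w'}$, where either $w'=w$ or $4w\le w'\le w_0$. Consider an orbit starting in one of them at $\tau=0$, and put $N=n(0)$.

### B. The pulse

At $\varepsilon=0$, the radius $R=N+O(\delta^2)$ is constant. Writing $n=R\cos\psi$ and $2p=R\sin\psi$ gives a damped pendulum:

$$\psi'=2x,\qquad\psi''+\psi'=R\sin\psi,\qquad 0<\psi(0)=O(\delta).$$

Its energy $H=n+2x^2$ satisfies $H'=-4x^2$.

Choose $\eta_0>0$ with $2(1+g_1)\eta_0^2/\gamma<1/8$. While $x\le\eta_0$, the growth cone gives $4\int xp\,d\tau<1/8$, so $n>1/8$. Hence $x$ rises monotonically to $\eta_0$. Since $x'\le gx$, the energy drops during this rise by at least $c_*=\eta_0^2/g_1$, provided $\delta\le\eta_0/2$.

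From then on, $n\le H\le N-c_*/2<R$. The pendulum is therefore trapped in $0<\psi<2\pi$ and converges to $\psi=\pi$. We require $2w_0<c_*/4$, so that it cannot meet either rectangle again.

By compactness, this convergence is uniform in the initial point and in $g$. Continuous dependence on $\varepsilon$ then gives a time $\tau_1=\tau_1(\delta)$ such that, for large $\sigma$,

$$|x|+|p|+|n+N|=O(\delta^2)\ \text{ at }\tau_1,\qquad\int_0^{\tau_1}x\,d\tau=\frac\pi2+O(\delta).\tag{13}$$

The orbit does not meet the rectangles during $(0,\tau_1]$.

### C. The dark phase

Put $T_1=\log(8g_1/w)$ and $\bar n(\tau)=g-(g+N)e^{-\varepsilon\tau}$. The **exit time** $\tau_e$ is the first $\tau>\tau_1$ with $|x|=\delta$. We claim that on $[\tau_1,\min(\tau_e,\sigma T_1)]$,

$$n-\bar n=O(\delta^2),\qquad |x|+|p|=O(\delta),\qquad\int|x|\,d\tau=O(\delta),\tag{14}$$

and that any exit in this interval occurs in the growth cone.

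We argue by continuation, assuming $|n-\bar n|\le a/2$ and $|n'|\le\min(a,1/64)$. Define $\tau_*$ and $\tau_b$ by $\bar n(\tau_*)=-1/8$ and $\bar n(\tau_b)=a$.

*First stage, $[\tau_1,\tau_*]$.* Here $n\le-1/16$. The form $L_1=p^2-nx^2-xp/64$ is comparable to $x^2+p^2$, and

$$L_1'=\left[\left(2-\tfrac1{64}\right)n-n'\right]x^2-\left(\tfrac1{64}+2\varepsilon\right)p^2+\tfrac{1+\varepsilon}{64}xp\le-\frac{x^2}{16}-\frac{p^2}{128}.$$

Thus $x^2+p^2\le C\delta^4e^{-c(\tau-\tau_1)}$. Since $N\ge1/4$, this stage lasts at least $c\sigma$. So $x^2+p^2\le e^{-c_1\sigma}$ at $\tau_*$, with $c_1>0$ independent of $a$.

*Second stage, $[\tau_*,\tau_b]$.* This stage lasts at most $\sigma\log3$, and $n\le2a$ throughout. The form $L_2=p^2+(3a-n)x^2$ satisfies

$$L_2'\le6a|xp|-ax^2\le9aL_2 .$$

Fix $a$ so that $9a\log3<c_1/2$. Then $x^2+p^2$ remains exponentially small in $\sigma$.

*Third stage, $\tau\ge\tau_b$.* Here $n\ge a/2$. By Sec. IV A, the amplitude stays exponentially small until the orbit enters the growth cone. After that, $|x|$ grows at rate at least $\gamma$ until the exit.

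Together, the three stages give $\int|x|=O(\delta)$ and $\int|xp|=O(\delta^2)$. Since

$$(n-\bar n)'=-\varepsilon(n-\bar n)-4xp,$$

we obtain $n-\bar n=O(\delta^2)$ and $n'=O(\varepsilon+\delta^2)$. These bounds improve the continuation assumptions strictly, which proves the claim.

Exits are therefore transversal. Let $O_\pm$ be the sets of initial points with $\tau_e<\sigma T_1$ and $x(\tau_e)=\pm\delta$. They are disjoint and relatively open, and $\tau_e$ is continuous on them.

### D. Shooting

The function $\tilde x=e^{(1+\varepsilon)\tau/2}x$ satisfies

$$\tilde x''+\left[-n-\tfrac14(1-\varepsilon)^2\right]\tilde x=0.$$

Let $\theta$ be the continuous angle with $(\tilde x,\tilde x')$ a positive multiple of $(\sin\theta,\cos\theta)$ and $\theta(0)\in(0,\pi/2)$. Its value $\theta_*$ at $\tau_*$ depends continuously on the initial point, and differs from $\pi$ times the number of zeros of $x$ by at most $\pi$.

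Apply Sturm comparison on a fine partition of the interval of $t=\varepsilon\tau$, using (14). The interval $[0,\tau_1]$ contributes a bounded number of zeros, and we get

$$\varepsilon\theta_*=\Phi(N)+O(\delta)+o(1),\qquad\Phi(N)=\int_{1/4}^N\frac{\sqrt{s-1/4}}{g+s}\,ds.\tag{15}$$

Both $\Phi$ and $\Phi'$ are at least $c$ on $[g-2w_0,g]$.

Call a path in a rectangle *crossing* if it joins the two sides on which $n$ is constant. By (15), $\theta_*$ varies by at least $cw\sigma$ along every crossing path. So there are $m\ge cw\sigma$ disjoint intervals

$$\Theta_j=[\pi/2+2\pi k_j,\ 3\pi/2+2\pi k_j]$$

such that every crossing path has a subpath on which $\theta_*$ stays in $\Theta_j$ and runs between its endpoints.

**The endpoints exit early.** At an endpoint, $\tilde x'(\tau_*)=0$. For $\tau\ge\tau_*$, the coefficient in the equation for $\tilde x$ is negative. So $x$ keeps its sign and $xp>0$, and the orbit enters the growth cone within a bounded time after $\tau_b\le C\sigma$.

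The linear equations for $(x,p)$ have bounded coefficients, so $|(x,p)|\ge\delta e^{-C\tau}$. Growth at rate $\gamma$ therefore produces an exit with $\varepsilon\tau_e\le T_0$, where $T_0$ depends only on $g_0,g_1$.

We require $2w_0<e^{-T_0}/4$. Then $T_0<T_1$, and (14) gives $n(\tau_e)<g-2w_0$. The lower endpoint belongs to $O_+$ and the upper endpoint to $O_-$.

**Intermediate points exit late.** Follow the subpath from its lower endpoint to its first point $z_*$ outside $O_+$. Since $O_-$ is open, $z_*\notin O_-$ either.

As we approach $z_*$, we have $\tau_e\to\sigma T_1$. Otherwise, continuous dependence would give $z_*$ an exit before $\sigma T_1$. By (14) and the choice of $T_1$, the value $n(\tau_e)$ eventually exceeds $g-w/2$. Thus the exit points contain a crossing path of each of the two rectangles.

**Symbolic dynamics.** Fix a starting rectangle and a target rectangle. Let $H_j$ consist of the points of $O_+$ with $\theta_*\in\Theta_j$ that exit in the target. Their exit times are at most $\sigma(T_1-\log2)$, so the $H_j$ are compact. They are also disjoint.

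On these sets, the exit map $F$ is the first-return map to the union of the rectangles. We have shown that every crossing path has a subpath in $H_j$ whose image under $F$ crosses the target.

Compose the steps $\mathcal R_w\to\mathcal R_{w'}\to\mathcal R_w$, with a free index $j$ at the first step and a fixed index at the second. Repeated passage to subpaths realizes every finite sequence of indices. Compactness then realizes every infinite sequence.

Take the compact set of points having such itineraries, and intersect its forward images under $F^2$. The result is a compact invariant set $\Lambda$ that factors onto the one-sided full shift on $m$ symbols. Let $K$ be the union of the flow orbits through $\Lambda$.

The return time to $\Lambda$ is at most $2T_1$ in the original time. The variational principle and Abramov's formula [17] give an ergodic measure $\mu$ on $K$ with entropy at least $(\log m)/(4T_1)$. For fixed $w$, this is at least a constant times $\log\sigma$. By Ruelle's inequality, exactly one Lorenz exponent is positive.

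For later use, (13) and (14) show that

$$g-R\ge w/2\quad\text{on }K.\tag{16}$$

They also show that a step ending in $\mathcal R_w$ has duration

$$T=\varepsilon\tau_e=\log(1/w)+O(1),\tag{17}$$

and likewise for $w'$.

### E. Pulse statistics

Every step contains a pulse with $I\ge\eta_0^2\sigma^2$. By (15), it also contains at least $c\sigma$ local maxima of $I$.

Fix $\eta>0$. For large $\sigma$, maxima with $|x|>\eta$ occur only in an interval $[0,\tau(\eta)]$ independent of $\sigma$. This is because the amplitude decays in the first stage, and is later either exponentially small or increasing.

On this interval $x'$ is analytic and not identically zero. It depends continuously on a compact set of initial data and parameters, including $\varepsilon=0$. Hurwitz's theorem therefore bounds its number of zeros uniformly.

Hence the fraction of maxima with $|x|>\eta$ is $O(1/\sigma)$, with a constant depending on $\eta$ and $\delta$. Since $|x|\le g/2$ and $\eta$ is arbitrary, the mean and the standard deviation of the maxima are both $o(\sigma^2)$. This proves (b).

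## V. Hyperchaos: Transverse instability

It remains to choose $w,w'$ and find positive exponents of (5) over $K$. We now write $Z=P+iQ$. Constants may also depend on $w$ and on the bounds for $\rho$, but not on $\delta$ or $\sigma$. For (a), we may assume $\rho_0\le2$.

### A. Bounded $r/\alpha$

Let $\rho_0\le\rho\le\rho_1$, taking $\rho_1=5$ for (a). Then $\alpha=g\sigma/\rho\to\infty$. With $Y=\alpha y$, Eq. (5) becomes

$$Y'=\alpha(P-Y),\qquad Z'=-ixZ+\varepsilon(-Z+\rho\hat bY),\qquad\hat b=\frac{g+n-2ip}{2g}.\tag{18}$$

Put $d=Y-P$, so that $d'=-\alpha d-P'$. The integral of $|x|+\varepsilon$ over a step is bounded as $\sigma\to\infty$. By Gronwall's inequality, solutions with unit initial data stay bounded, and

$$|d(\tau)|\le e^{-\alpha\tau}|d(0)|+o(1).$$

So up to $o(1)$, one step sends $d$ to zero and evolves $Z$ by (18) with $Y=P$.

By (13), the pulse multiplies $Z$ by $-i$, up to $O(\delta)$. By (14), the dark phase acts on $(P,Q)$, up to $O(\delta)$, by

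$$\operatorname{diag}\left(e^{\rho G-T},\,e^{-T}\right),\qquad G=\int_0^T\frac{g+\bar n}{2g}\,dt\in[T-1,T].$$

Thus each pulse exchanges the polarization $P$, which can be amplified, with the coherence $Q$, which only decays.

Let $T',G'$ refer to the step ending in $\mathcal R_{w'}$, and $T,G$ to the following step ending in $\mathcal R_w$. The two steps together act on $(P,Q,d)$ by

$$-e^{-T-T'}\operatorname{diag}\left(e^{\rho G},\,e^{\rho G'},\,0\right)+O(\delta)+o(1).\tag{19}$$

*Choice for (a).* Take $w'=w_0$ and $w$ small, so that short and long dark phases alternate. By (17), $T'$ stays bounded while $T\to\infty$ as $w\to0$. Choose $w$ so that

$$(\rho_0-1)T-\rho_1-T'\ge2,\qquad T-1-T'\ge2 .$$

The first diagonal entry of (19) then has modulus at least $e^2$, and at least $e^2$ times the modulus of the second. For small $\delta$ and large $\sigma$, the cone $|Q|+|d|\le|P|$ is preserved and $|P|$ at least doubles. So a transverse exponent is positive.

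*Choice for (c).* Take $w'=w$. Both nonzero entries of (19) have modulus at least $\exp[(\rho_0-2)\log(1/w)-C]$, with $C$ independent of $w$. Choose $w$ so that this exceeds $e^2$.

The cone $|d|\le|Z|$ is then preserved, and $|Z|$ at least doubles. This cone contains a two-dimensional subspace, so two transverse exponents are positive. The third is negative because the sum of all three is negative. With the positive Lorenz exponent, this proves (c).

### B. Large $r/\alpha$ with large $\kappa$

Let $\rho\ge5$ and $\kappa\ge\kappa_0:=\max(100,\,1+4g_1/w)$. Regard $Z$ as a real two-vector, and put

$$M=\begin{pmatrix}D_y&-P_x\\-P_x&r-D_y\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

On $X$ we have

$$\dot Z=-Z+E_xJZ+yM\mathbf e_1,\qquad\dot M=r\mathbf e_1\mathbf e_1^T-M+E_x[J,M].$$

The eigenvalues of $M$ are $\sigma(g\pm R)/2$, which are positive by (16). In the derivative of $q=Z^TM^{-1}Z$ the rotation terms cancel, leaving

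$$\dot q=2yP-q-r(\mathbf e_1^TM^{-1}Z)^2\ge2yP-\kappa_0q .$$

Therefore $V=y^2-\sigma q$ satisfies

$$\dot V\le-2\kappa V-\kappa\sigma q.\tag{20}$$

Start at a $\mu$-typical point with $(y,Z)=(1,0)$ and integrate backward. By (20), $V$ stays positive. Put $u=Z/y$ and $s=\sigma q/y^2<1$. Then $|u|^2\le gs$. Let a bar denote the limit of the averages over $[-t,0]$, along a sequence on which all the averages below converge.

Suppose that no transverse exponent is positive. Then the smallest is at least $-(\kappa+2)$, so $|y|$ grows backward at rate at most $\kappa+2$. The identity $\dot y/y=-\kappa+\sigma u_1$ gives

$$-\overline{u_1}\le2/\sigma .$$

By (20), $V$ grows backward at rate at least $2\kappa+\kappa\bar s$. Since $V\le y^2$, we get $\bar s\le4/\kappa$.

Averaging the equation for $D_x^2+4P_x^2$ shows that $\langle D_x\rangle\ge0$. As $\langle D_x\rangle=r-4\langle E_x^2\rangle$, we have $\langle E_x^2\rangle\le r/4$ and $\langle D_y\rangle\ge r/2$.

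Now average $\dot u_1=(\kappa-1-\sigma u_1)u_1+E_xu_2+D_y$. The result is

$$\frac r2\le\langle D_y\rangle=-(\kappa-1)\overline{u_1}+\sigma\overline{u_1^2}-\overline{E_xu_2}
\le2\alpha+\frac{4r}{\kappa}+\frac r{\sqrt{\sigma\kappa}}.$$

For $\alpha\le r/5$, $\kappa\ge100$ and $\sigma\ge4$, the right side is at most $0.49\,r$. This contradiction gives a positive transverse exponent.

### C. Bounded $\kappa$

Let $\kappa\le\kappa_0$, so that $\alpha=O(\varepsilon)$. Equation (5) reads

$$y'=P-\alpha y,\qquad Z'=-(\varepsilon+ix)Z+\left(\tfrac12(g+n)-ip\right)y .$$

We show that the condition

$$y>0,\qquad\left|Z/y-\sqrt{(g+n)/2}\right|\le\delta^{1/2}\tag{21}$$

is reproduced from one return to the next, while $y$ grows. Normalize $y(0)=1$.

*The pulse.* First take $\varepsilon=0$. Put $\vartheta=\psi/2\in(0,\pi)$, $Z_1+iZ_2=e^{i\vartheta}Z$ and $a_\pm=(g\pm R)/2\ge w/4$. Then

$$y'=Z_1\cos\vartheta+Z_2\sin\vartheta,\qquad Z_1'=a_+y\cos\vartheta,\qquad Z_2'=a_-y\sin\vartheta.$$

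The quantity $y^2-Z_1^2/a_+-Z_2^2/a_-$ is conserved, and by (21) it is $O(\delta^{1/2})$. Initially $Z_1=\sqrt{a_+}+O(\delta^{1/2})$ and $Z_2=O(\delta^{1/2})$.

Until $\vartheta$ first reaches $\pi/3$, the component $Z_1$ increases and the conservation law keeps $y\ge1/2$. Since $|\vartheta'|\le g/2$, the component $Z_2$ has increased to at least $c$ by that time. Afterwards $Z_2$ increases as long as $y>0$, and the conservation law keeps $y\ge c$.

At $\tau_1$ we have $\vartheta=\pi/2+O(\delta)$. Hence

$$y\ge c,\qquad|Z|\le Cy,\qquad P\ge-C\delta y .$$

These bounds persist for small $\varepsilon$.

*The dark phase.* Put $u_1+iu_2=Z/y$ and $f=(g+n)/2\ge w/4$. While $u$ is bounded, (14) gives

$$u_1'=f-u_1^2+O(\delta),\qquad u_2'=-u_1u_2+O(\delta),\qquad f'=O(\varepsilon+\delta^2).$$

Starting from $u_1\ge-C\delta$, the component $u_1$ exceeds $\sqrt f/2$ after a bounded time. During that time $u_2$ stays bounded. Then $u$ converges exponentially to within $O(\delta)$ of $(\sqrt f,0)$.

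The dark phase lasts at least $c\sigma$, so (21) holds at the exit. Since $y'=(u_1-\alpha)y$, the step multiplies $y$ by at least $e^{c\sigma}$. A transverse exponent is again positive.

Sections V A–C cover all $\alpha\in(0,r/\rho_0]$. Each imposes only an upper bound on $\delta$ once $w$ is fixed, followed by a lower bound on $\sigma$. So one set $K$ serves in all three cases. This proves (a) and completes the proof of Theorem 2. ∎

## VI. Effect of noise

In Ref. [7], white noise is added to the equation for $E_x$. Such noise cannot sustain the weaker polarization below the threshold.

**Proposition 3.** *If $r<\alpha$, then $(E_y,P_y,Q)\to0$ exponentially, for every noise strength and every noise path.*

*Proof.* Equations (3)–(5) hold for any continuous $E_x(t)$. By (4) and the inequality in (6), $\limsup|b|\le r$. So for large $t$ we may replace $|b|$ in (7) by a constant smaller than $\alpha$. The resulting matrix has negative trace and positive determinant. ∎

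We make no claim that the sets of Theorem 2 survive Gaussian noise.

## VII. Conclusion

Hyperchaos in the Zeeman laser requires $r>\alpha$, and this boundary is asymptotically exact in the limit $r\sim\sigma\to\infty$ with $r/\sigma>1/4$. Near the boundary, every hyperchaotic measure has rare large pulses, with the explicit bounds (8) and (9). The connection that Ref. [7] observed along three parameter lines thus has a rigorous counterpart at the first onset of hyperchaos. The model also supports three positive exponents, one more than was reported there.

Theorem 1 covers all hyperchaotic measures, including those of attractors. The measures of Theorem 2 are transversally unstable, so nearby orbits in general display their hyperchaos only as a transient. We have not proved that the model has a hyperchaotic attractor. Nor have we verified the three particular transitions of Ref. [7], which lie at $r/\alpha>5$. Both questions remain open.

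## Data availability

No data were generated, and no numerical computation is used in the proofs.
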